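\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[String$^c$ manifolds and theta functions]
{String$^c$ Manifolds and Theta Functions:\\ A Short Proof of the Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Duan, Han and Huang that the
generalized Witten genera of a String$^c$ manifold vanish in the presence of a positive
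group action. The proof takes place on one fixed elliptic curve and uses the index theorem,
Fourier partial sums and Liouville's theorem. It needs no Witten bundles, $q$-expansions,
modular transformation formulas or Jacobi forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $M$ be a closed Spin$^c$ manifold of dimension $2d$ with determinant line bundle $\xi$,
and put $c=c_1(\xi)$. Following Duan, Han and Huang \cite{DHH}, $M$ is called
\emph{String$^c$ of level $2k+1$} if the integral class $\frac12(p_1(M)-(2k+1)c^2)$ is zero.
For trivial $\xi$ this is the String condition, under which the Witten genus \cite{W} is a
modular form. Analogues of the Witten genus were introduced by Chen, Han and Zhang
\cite{CHZ} at levels $1$ and $3$, and in \cite{DHH} at higher levels.

Genera of this kind obstruct symmetry, the first instance being the $\widehat A$-vanishing
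theorem of Atiyah and Hirzebruch \cite{AH}. Witten's rigidity conjectures were proved by
Taubes \cite{T} and Bott--Taubes \cite{BT}, and in the complex case by Hirzebruch \cite{H}
and Krichever \cite{Kr}. Liu \cite{Liu95,Liu96} found a much shorter proof based on modular
invariance. He also showed that a nontrivial circle action on a Spin manifold forces the Witten
genus to vanish when the equivariant first Pontryagin class is pulled back from $BS^1$.
Dessai applied this to $S^3$-actions \cite{Des94} and carried the method over to Spin$^c$
manifolds \cite{Des99,Des00}; see \cite{LM} for families. The vanishing theorem of \cite{DHH}
is proved there by reduction to Liu's argument. Our aim is to prove it directly and more simply.

\subsection{The genera and their vanishing}
Fix $\tau$ in the upper half-plane and let $\Gamma=\Z+\Z\tau$. An entire function $h$ is a
\emph{theta function of level $\ell$} if
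\begin{equation}\label{level}
h(x+\mu+\lambda\tau)=\Big[(-1)^{\mu+\lambda}e^{-\pi i\lambda(2x+\lambda\tau)}\Big]^{\ell}h(x)
\qquad(\mu,\lambda\in\Z).
\end{equation}
The Jacobi function $\theta$ has level $1$ (Appendix \ref{AppA}). Let $\pm2\pi i z_j$,
$1\le j\le d$, be the Chern roots of $T_\CC M$, and write $c=2\pi i v$. Define
\begin{equation}\label{Wh}
W_h(M)=\int_M h(v)\prod_{j=1}^{d}z_j\frac{\theta'(0)}{\theta(z_j)}.
\end{equation}

The genera of \cite{DHH} arise from particular choices of $h$. Put
\[
P(x)=\frac{\theta_1(x)\theta_2(x)\theta_3(x)}{\theta_1(0)\theta_2(0)\theta_3(0)},\qquad
Q(x)=\frac{i\,\theta(x)}{\theta_1(0)\theta_2(0)\theta_3(0)}.
\]
Let $\vec a\in\Z^r$ and $\vec b\in\Z^s$ satisfy
\begin{equation}\label{cond}
3\|\vec a\|^2+\|\vec b\|^2=\begin{cases}2k-2&\text{if $d$ is even,}\\ 2k&\text{if $d$ is odd.}\end{cases}
\end{equation}
The \emph{generalized Witten genus} $W^c_{2k+1;\vec a,\vec b}(M)$, as given by the Chern root
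formulas of \cite[\S6.1]{DHH}, is $W_h(M)$ for
\begin{equation}\label{hab}
h(x)=R(x)\prod_{j=1}^rP(a_jx)\prod_{j=1}^sQ(b_jx),
\end{equation}
where $R=P$ if $d$ is even and $R=Q$ if $d$ is odd. Appendix \ref{AppB} compares this with the
expression by vector bundles that also appears in \cite{DHH}.

Let a simply connected compact Lie group $G$ act on $M$ and on its Spin$^c$ structure.
Let $u$ generate $H^2(BS^1;\Z)$, and let $q_G\in H^4(BG;\Z)$ be the canonical generator of
\cite{DHH}, normalized so that it pulls back to $u^2$ under some homomorphism $S^1\to G$.
The action is \emph{positive} if
\begin{equation}\label{positive}
p_1(M)_G-(2k+1)\,c_G^2=\alpha\,\pi^*q_G\qquad\text{for an integer }\alpha>0,
\end{equation}
where $\pi\colon M\times_GEG\to BG$ is the projection.

\begin{example}[cf.\ \cite{DHH}]\label{CP}
The space $\CC P^{2n}$ with $\xi=\mathcal O(1)$ is String$^c$ of level $2n+1$. Let $SU(2)$ act on the
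first two coordinates. Since $T\CC P^{2n}\oplus\CC\cong\xi\otimes\CC^{2n+1}$ equivariantly, the left side of
\eqref{positive} restricts on the maximal torus to $(c+u)^2+(c-u)^2-2c^2=2u^2$. So the action is positive.
\end{example}

The main theorem of \cite{DHH} is the following.

\begin{theorem}[{\cite[Theorem 6.2]{DHH}}]\label{Main}
Let $M$ be a compact connected String$^c$ manifold of level $2k+1>0$. Suppose that a simply connected
compact Lie group acts effectively on $M$, that the action lifts to the Spin$^c$ structure, and that
it is positive. Then $W^c_{2k+1;\vec a,\vec b}(M)=0$ for all $(\vec a,\vec b)$ satisfying \eqref{cond}.
\end{theorem}

We prove it for every theta function $h$ of level $2k+1$, and a circle action suffices
(Theorem \ref{circle}). This freedom in $h$ removes the congruence conditions from
\cite[Theorem 6.4]{DHH}.

\begin{corollary}[Corollary \ref{app}]
Let $M^{2d}$ be String$^c$ of level $2k+1>0$, with $c^d\ne0$ rationally. If $2k+1\ge d$ and
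$2k+1\neq d+1$, then $M$ admits no positive action.
\end{corollary}

\subsection{Comparison with earlier proofs}
The simplest earlier method known to us is Liu's, which remains the one in use (see for instance
\cite{Tam}). It treats the fixed point sum as a function of two variables $(t,\tau)$ and has four steps:
\begin{itemize}
\item[(a)] derive its transformation law under $\Gamma$;
\item[(b)] derive its transformation law under $SL_2(\Z)$ from the modular formulas for theta functions;
\item[(c)] expand the Witten bundle in powers of $q=e^{2\pi i\tau}$, identify the coefficients with indices,
and compare convergent expansions to exclude poles at real $t$ (see \cite{DJ} or \cite[Lemma 1.3]{LM} for
the details);
\item[(d)] move all other poles to the real axis by (b), and use that a holomorphic Jacobi form of
negative index is zero.
\end{itemize}

Our observation is that (c) has nothing to do with theta functions. Real poles cancel for
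\emph{all} antiperiodic data, because they cancel for trigonometric polynomials and these are dense
(Lemma \ref{periodic}). There is then no need to change $\tau$. A Gaussian factor makes $\theta$ antiperiodic
along any given primitive vector of $\Gamma$, and this one substitution (Lemma \ref{gauss}) gives both the
periodicity along that vector and the absence of poles on its line. Thus (b) and the expansions in (c) are
not needed, and (a) comes with no separate computation.

Several ideas are borrowed. Applying Liouville's theorem to a fixed point sum goes back to \cite{AH} and,
on an elliptic curve, to the proofs of rigidity cited above. The idea of making a torsion point real and
then using the index theorem is Liu's. The Gaussian factor is the classical one relating theta functions
to the Weierstrass $\sigma$-function. It produces a modular transform of $\theta$, although we never need to
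identify it as one. A fixed curve and general theta functions also occur in the work of Ando and Basterra \cite{AB},
who construct a Thom class in equivariant elliptic cohomology. We need no such construction, and we never
consider the fixed sets of finite subgroups. Statements for circle actions like Theorem \ref{circle} appear in
\cite{Liu95,Des00} and \cite[Theorem 3.2]{CHZ}; the contribution here is the proof.

\subsection{Organization of the paper}
Section \ref{sumsec} contains two lemmas on fixed point sums. Section \ref{vansec} deduces the vanishing
theorem and its corollary. Appendix \ref{AppA} lists the classical facts on theta functions that we use.
Appendix \ref{AppB} concerns only the definition of the genera and is not used in the proofs.

\medskip
\noindent\emph{Conventions:}
\begin{itemize}
\item $M$ is closed and connected, and all actions are smooth.
\item Cohomology has complex coefficients unless others are shown.
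\item Functions of Chern roots are evaluated by Taylor expansion.
\item We write $\ell=2k+1$, and $\tau$ is fixed throughout.
\end{itemize}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Some properties of fixed point sums}\label{sumsec}

In this section $S^1$ acts on $M$ and on its Spin$^c$ structure.

\subsection{The fixed point formula}
Let $F$ be a component of the fixed set, of dimension $2e$. Its normal bundle is a sum of complex bundles
on which $S^1$ acts with positive weights, and this orients $F$. Denote the Chern roots of the normal
bundle by $2\pi i x_j$ and their weights by $m_j$ $(1\le j\le d-e)$. Let $\pm2\pi i y_p$ $(1\le p\le e)$ be the
Chern roots of $T_\CC F$, and let $n$ be the weight of $\xi|_F$. All these data depend on $F$.

Let $g$ be an odd meromorphic function on $\CC$ with at most a simple pole at $0$, and let $h$ be entire. Set
\begin{align*}
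\varphi(g,h)&=\int_M h(v)\prod_{j=1}^d 2\pi i z_j\,g(z_j),\\
I(g,h;t)&=\sum_F\int_F h(v+nt)\prod_{p=1}^{e}2\pi i y_p\,g(y_p)\prod_{j=1}^{d-e}g(x_j+m_jt).
\end{align*}
Since the roots are nilpotent, $I(g,h;t)$ is a polynomial, depending only on the action, in finitely many
derivatives $g^{(r)}(m_jt)$ and $h^{(r)}(nt)$ and finitely many Taylor coefficients of $xg(x)$ at $0$.
In particular it is meromorphic in $t$, and it can have a pole only where some $m_jt$ is a pole of $g$.

Let $D$ be the Spin$^c$ Dirac operator and let $V\in K_{S^1}(M)\otimes\CC$. The character
$\chi_V(t)$ of the equivariant index of $D\otimes V$ at $e^{2\pi it}$ is a trigonometric polynomial, that is,
a Laurent polynomial in $e^{2\pi it}$. The index theorem and the Lefschetz formula
\cite{ASe,AS} (for this form see \cite[Theorem 2.1]{LM}, with base a point) state that
\begin{align}
\chi_V(0)&=\int_M e^{\pi iv}\ch(V)\prod_{j}\frac{2\pi i z_j}{2i\sin\pi z_j},\label{index}\\
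\chi_V(t)&=\sum_F\int_F e^{\pi i(v+nt)}\ch_t(V|_F)\prod_p\frac{2\pi i y_p}{2i\sin\pi y_p}
\prod_j\frac1{2i\sin\pi(x_j+m_jt)}\label{lefschetz}
\end{align}
for $t\in\R\setminus\Q$. Here $\ch_t(V|_F)=\sum_w e^{2\pi iwt}\ch(V_w)$, where $V_w$ is the part of weight $w$.

\subsection{Antiperiodic data}

\begin{lemma}\label{periodic}
Suppose that $g(x+1)=-g(x)$ and $h(x+1)=-h(x)$, and that $g(x)\sin\pi x$ is holomorphic in a strip
$|\Imag x|<\delta$. Then $I(g,h;t)$ has period $2$, has no real poles, and takes the value $\varphi(g,h)$ at $t=0$.
\end{lemma}

\begin{proof}
Each term of the sum has period $2$. Write
\[
g(x)=\frac{A(x)}{2i\sin\pi x},\qquad h(x)=e^{\pi ix}B(x).
\]
Then $A$ and $B$ are holomorphic in the strip and have period $1$, and $A$ is even.

Suppose first that $A$ and $B=\sum_r\beta_re^{2\pi irx}$ are trigonometric polynomials. Then $A$ is a
polynomial in $\cos2\pi x$, so it factors as
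$C\prod_\nu(1+s_\nu e^{2\pi ix})(1+s_\nu e^{-2\pi ix})$ with $C,s_\nu\in\CC$. With
$\Lambda_s=\sum_j s^j\Lambda^j$, put
\[
V=C^d\Big(\sum_r\beta_r\,\xi^{\otimes r}\Big)\otimes\bigotimes_\nu\Lambda_{s_\nu}(T_\CC M).
\]
We have $\ch(V)=B(v)\prod A(z_j)$ and $\ch_t(V|_F)=B(v+nt)\prod A(y_p)\prod A(x_j+m_jt)$. By
\eqref{lefschetz} the meromorphic function $I(g,h;t)$ equals the entire function $\chi_V(t)$, and by
\eqref{index} its value at $0$ is $\varphi(g,h)$.

In general, replace $A$ and $B$ by their symmetric Fourier partial sums $A_N$ and $B_N$, and call the resulting
functions $g_N$ and $h_N$. Each $A_N$ is even, and the partial sums converge locally uniformly in the strip with
all their derivatives. Given $t_0\in\R$, choose a disc around $t_0$ so small that all $m_jt$ and $nt$ stay in the
strip, and no $m_jt$ is an integer for $t\ne t_0$. The entire functions $I(g_N,h_N;t)$ converge to $I(g,h;t)$
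locally uniformly on the punctured disc. By the maximum principle they converge uniformly near $t_0$ as well.
Hence $I(g,h;t)$ is holomorphic at $t_0$. For $t_0=0$ its value is $\lim\varphi(g_N,h_N)=\varphi(g,h)$.
\end{proof}

\subsection{Gaussian substitution}
Now assume that
\begin{equation}\label{anomaly}
p_1(M)_{S^1}-\ell\,c_{S^1}^2=\alpha\,\pi^*u^2\quad\text{in }H^4_{S^1}(M),\qquad\alpha\in\Z.
\end{equation}

\begin{lemma}\label{gauss}
For $\kappa\in\CC$ and $\omega\in\CC\setminus\{0\}$, put $\tilde g(x)=e^{-\kappa x^2}g(\omega x)$ and
$\tilde h(x)=e^{\ell\kappa x^2}h(\omega x)$. Then
\[
I(\tilde g,\tilde h;t)=e^{-\alpha\kappa t^2}I(g,h;\omega t).
\]
\end{lemma}

\begin{proof}
Restrict \eqref{anomaly} to $H^*_{S^1}(F)=H^*(F)[u]$ and substitute $u=2\pi it$. This gives
\[
\sum_p y_p^2+\sum_j(x_j+m_jt)^2-\ell(v+nt)^2=\alpha t^2,
\]
so the Gaussian factors in the integrand over $F$ multiply to $e^{-\alpha\kappa t^2}$. What remains is
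$\omega^{-e}$ times the integrand of $I(g,h;\omega t)$ with $v,y_p,x_j$ replaced by
$\omega v,\omega y_p,\omega x_j$. This replacement multiplies the integral over $F$ by $\omega^{e}$.
\end{proof}

\section{Theta functions and group actions on String$^c$ manifolds}\label{vansec}

\subsection{Proof of the vanishing theorem}

\begin{theorem}\label{circle}
Let $\ell>0$ be odd. Suppose that $S^1$ acts on $M^{2d}$ and on its Spin$^c$ structure, and that
\eqref{anomaly} holds with $\alpha>0$. Then $W_h(M)=0$ for every theta function $h$ of level $\ell$.
\end{theorem}

\begin{proof}
Write $I(t)=I(1/\theta,h;t)$ and $J(t)=\theta(t)^\alpha I(t)$. The poles of $J$ lie in $\Q+\Q\tau$.

Let $\omega=\mu+\lambda\tau$ with $\mu,\lambda$ coprime integers. Put $\kappa=\pi i\lambda\omega$ and
\[
f(x)=e^{\kappa x^2}\theta(\omega x),\qquad \tilde h(x)=e^{\ell\kappa x^2}h(\omega x).
\]
By \eqref{level},
\[
\frac{f(x+1)}{f(x)}=(-1)^{\mu+\lambda}e^{\pi i\lambda[\omega(2x+1)-(2\omega x+\lambda\tau)]}
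=(-1)^{\mu+\lambda+\mu\lambda}=-1,
\]
because $\mu$ and $\lambda$ are not both even. In the same way $\tilde h(x+1)=(-1)^\ell\tilde h(x)=-\tilde h(x)$.
The function $f$ is odd. Its zeros are simple and form the lattice $\omega^{-1}\Gamma$, in which $1$ is a primitive
vector, so its only zeros in a thin strip around $\R$ are the integers. Hence Lemma \ref{periodic} applies to
$(1/f,\tilde h)$. By Lemma \ref{gauss},
\[
J(\omega t)=f(t)^\alpha\,I(1/f,\tilde h;t).
\]
Therefore \emph{$J$ has period $2\omega$ and has no pole on the line $\R\omega$.}

As $\omega$ varies, these lines cover $\Q+\Q\tau$. So $J$ is entire with periods $2$ and $2\tau$, and is
constant by Liouville's theorem. For $\omega=1$ we have $(f,\tilde h)=(\theta,h)$, and Lemma \ref{periodic} shows
that $I$ is holomorphic at $0$ with
\[
I(0)=\varphi(1/\theta,h)=\big(2\pi i/\theta'(0)\big)^d\,W_h(M).
\]
Since $\theta(0)=0$ and $\alpha>0$, we get $J(0)=0$. Thus $J\equiv0$, so $I\equiv0$ and $W_h(M)=0$.
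\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Pulling \eqref{positive} back along a homomorphism $S^1\to G$ that takes $q_G$ to $u^2$ gives \eqref{anomaly}
with $\alpha>0$. The functions $P$ and $Q$ have levels $3$ and $1$. It is immediate from \eqref{level} that levels
add under products, and that replacing $x$ by $ax$, $a\in\Z$, multiplies the level by $a^2$. So the function
\eqref{hab} has level $3+3\|\vec a\|^2+\|\vec b\|^2$ if $d$ is even and $1+3\|\vec a\|^2+\|\vec b\|^2$ if $d$ is odd.
By \eqref{cond} this is $2k+1$ in both cases, and Theorem \ref{circle} applies for every $\tau$.
\end{proof}

\begin{remark}
Effectiveness of the action was not used. Of the class $q_G$ we need only that it restricts to a positive
multiple of $u^2$ on some circle, so $G$ need not be simple. If $\alpha=0$, the same proof shows that $I(t)$ is
constant, which is the corresponding rigidity theorem.
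\end{remark}

\subsection{An application}
As in \cite{Des99,DHH}, we choose the twisting so that only the top power of $c$ contributes.

\begin{corollary}\label{app}
Let $M^{2d}$ be String$^c$ of level $\ell>0$, with $c^d\neq0$ rationally. If $\ell\ge d$ and $\ell\ne d+1$,
then no action of a simply connected compact Lie group on $M$ and its Spin$^c$ structure is positive.
\end{corollary}

\begin{proof}
Since $\ell-d\neq1$, there are points $w_1,\dots,w_{\ell-d}\in\CC\setminus\Gamma$ with sum zero (none if
$\ell=d$). By \eqref{level}, the function
\[
h(x)=\theta(x)^d\prod_{j=1}^{\ell-d}\theta(x-w_j)
\]
has level $\ell$. It vanishes to order exactly $d$ at $0$, so $W_h(M)$ is a nonzero multiple of $\int_Mc^d$.
A positive action would restrict to a circle action contradicting Theorem \ref{circle}.
\end{proof}

Example \ref{CP} shows that the value $\ell=d+1$ has to be excluded.

\appendix
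\section{Classical facts on theta functions}\label{AppA}

With $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi ix}$, the four Jacobi functions are
\begin{align*}
\theta(x)&=2q^{1/8}\sin\pi x\prod_{j\ge1}(1-q^j)(1-q^j\zeta)(1-q^j\zeta^{-1}),\\
\theta_1(x)&=2q^{1/8}\cos\pi x\prod_{j\ge1}(1-q^j)(1+q^j\zeta)(1+q^j\zeta^{-1}),\\
\theta_2(x)&=\prod_{j\ge1}(1-q^j)(1-q^{j-1/2}\zeta)(1-q^{j-1/2}\zeta^{-1}),\\
\theta_3(x)&=\prod_{j\ge1}(1-q^j)(1+q^{j-1/2}\zeta)(1+q^{j-1/2}\zeta^{-1}).
\end{align*}
The proofs above use only the following properties \cite[Chapter V]{Ch}.
\begin{itemize}
\item All four functions are entire, and $\theta_1,\theta_2,\theta_3$ are nonzero at $0$.
\item $\theta$ is odd, and its zeros are simple and are exactly the points of $\Gamma$.
\item The shift $x\mapsto x+1$ multiplies $\theta,\theta_1,\theta_2,\theta_3$ by $-1,-1,1,1$. The shift
$x\mapsto x+\tau$ multiplies them by $-\epsilon,\epsilon,-\epsilon,\epsilon$, where $\epsilon=e^{-\pi i(2x+\tau)}$.
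\end{itemize}
Iterating the shifts gives \eqref{level}, with $\ell=1$ for $\theta$ and $\ell=3$ for $\theta_1\theta_2\theta_3$.

\section{The expression by vector bundles}\label{AppB}

In \cite[\S6.1]{DHH} the genera are also written in terms of $\widehat A(TM)e^{c/2}$ and the Chern character
of an infinite tensor product. By the product formulas, that integrand is obtained from the one in
\eqref{Wh} and \eqref{hab} by changing the leading factor of $R(v)$, which is $\cosh(c/2)$ or $\sinh(c/2)$, to $e^{c/2}$.
If the length $s$ of $\vec b$ is even, the difference has no component of degree $2d$, by parity in $c$. The two
integrals then agree, and Theorem \ref{Main} covers both.

If $s$ is odd they may differ, and the theorem must be read with the theta function formula, on which the
modularity statement of \cite{DHH} also rests. Indeed, take $\CC P^6$ with the positive action of Example \ref{CP},
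so that $k=3$, and let $\vec a=(0)$ and $\vec b=(2)$. The coefficient of $e^{2\pi i\tau}$ in the bundle expression is
$\int\widehat A\,e^{c/2}\ch(E)$, where
\[
E=\tfrac12(\xi-\xi^{-1})\big(8(\xi+\xi^{-1}-2)-2(\xi^2+\xi^{-2}-2)\big).
\]
Now $\int\widehat A\,e^{c/2}\ch(\xi^j)=\chi(\CC P^6,\mathcal O(j-3))$ is $0$ for $-3\le j\le2$ and $1$ for $j=3$.
So this coefficient is $-1$, and the bundle expression does not vanish.

\end{document}
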